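\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The covariance of a convex body and of its polar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $\cov(K)\cov(K^\circ)$, where $K\subseteq\RR^n$ is a centered convex body. Kuperberg conjectured that ellipsoids maximize their sum among centrally-symmetric bodies, and Klartag found a counter-example. We determine, up to universal constants, all sequences of eigenvalues that occur: they are those satisfying $\sum\lambda_i^{1/2}\le C$ and $\sum\lambda_i^{-1/2}\le Cn^2$. For centrally-symmetric bodies the first inequality holds with $C=8/7$, which is within five percent of the best constant. We also answer Klartag's question on bodies with the symmetries of the cube. In this class Kuperberg's bound fails by an asymptotic factor of exactly $32/27$.
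\end{abstract}

\section{Introduction}

This paper is about the extent to which the inertia of a convex body determines the inertia of its polar. Let $K\subseteq\RR^n$ be a convex body with the origin in its interior, and let
$$K^\circ=\{y\in\RR^n\,;\,\forall x\in K,\ \langle x,y\rangle\le1\}.$$
Write $|K|$ for the volume, and $b(K)$ and $\cov(K)$ for the mean and the covariance matrix of the uniform distribution on $K$. The eigenvalues of $\cov(K)\cov(K^\circ)$ will be denoted by
$$\lambda_1(K)\ge\ldots\ge\lambda_n(K)>0.$$
They do not change when $K$ is replaced by an invertible linear image. All of them equal $(n+2)^{-2}$ for a centered ellipsoid. Klartag \cite{K18} showed that the same is true for centered hyperplane sections of homogeneous cones, and that these numbers govern the second variation of the Mahler volume $s(K)=|K||K^\circ|$ under projective perturbations.

The product of the eigenvalues is well understood. In terms of the isotropic constant, defined by $L_K^{2n}=\det\cov(K)/|K|^2$, we have
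\begin{equation}\label{det}
\Big(\prod_{i=1}^n\lambda_i^{1/2}\Big)^{1/n}=L_K\cdot L_{K^\circ}\cdot s(K)^{1/n}.
\end{equation}
When $b(K)=0$ this has the order of magnitude of $1/n$, by the Santal\'o inequality, the Bourgain--Milman inequality \cite{BM} and the slicing theorem of Klartag and Lehec \cite{KL}. Proofs of the sharp forms of the last two, with the simplex as the extremizer, were recently announced in \cite{O1,O2}.

The individual eigenvalues are less well behaved. For $K=-K$, Kuperberg \cite[Conjecture 5.1]{Ku} considered
$$\phi(K)=\frac1{s(K)}\int_K\int_{K^\circ}\langle x,y\rangle^2\,dy\,dx=\sum_{i=1}^n\lambda_i(K),$$
and conjectured that $\phi(K)\le n/(n+2)^2$. This would have given a proof of the slicing theorem by duality. Alonso-Guti\'errez \cite{A} confirmed the conjecture for $\ell_p^n$-balls, but Klartag \cite[Proposition 1.5]{K18} constructed bodies for which $\lambda_1$ is bounded below by a universal constant. It is therefore natural to ask which restrictions polarity does impose on the eigenvalues. We find that there are two.

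\begin{theorem}\label{main}
Let $K\subseteq\RR^n$ be a convex body with barycenter at the origin. Then
\begin{equation}\label{two}
\sum_{i=1}^n\lambda_i(K)^{1/2}\le\frac53
\qquad\text{and}\qquad
\sum_{i=1}^n\lambda_i(K)^{-1/2}\le5(n+1)(n+2).
\end{equation}
If $K=-K$, then the constants $5/3$ and $5$ may be replaced by $8/7$ and $4$.
\end{theorem}

For an ellipsoid the two sums are $n/(n+2)$ and $n(n+2)$. Thus Kuperberg's conjecture becomes true, up to a small factor, once the eigenvalues are replaced by their square roots, and it has a reverse form. Theorem \ref{main} says that the numbers $a_i=n\sqrt{\lambda_i}$ and their reciprocals have bounded averages. Up to constants, nothing more can be said, even for unconditional bodies, that is, bodies invariant under changes of signs of the coordinates.

\begin{theorem}\label{converse}
Let $M\ge1$ and let $a_1\ge\ldots\ge a_n>0$ satisfy $\sum a_i\le Mn$ and $\sum a_i^{-1}\le Mn$. Then there is an unconditional convex body $K\subseteq\RR^n$ with
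$$\frac{a_i}{CM}\le n\sqrt{\lambda_i(K)}\le CM\cdot a_i\qquad(i=1,\ldots,n),$$
where $C>0$ is a universal constant.
\end{theorem}

In particular, the exponents $\pm1/2$ in (\ref{two}) are optimal, and $\lambda_n$ may be as small as $C/n^4$. Here are some immediate consequences of Theorem \ref{main}.

\begin{corollary}\label{cor}
Let $K\subseteq\RR^n$ be a centrally-symmetric convex body. Then for $1\le k\le n$,
$$\lambda_k\le\Big(\frac8{7k}\Big)^2,\qquad
\lambda_{n+1-k}\ge\Big(\frac{k}{4(n+1)(n+2)}\Big)^2,\qquad
\sum_{i>k}\lambda_i\le\frac{16}{49k}.$$
Moreover,
\begin{equation}\label{geo}
\frac{n}{4(n+1)(n+2)}\le L_K\cdot L_{K^\circ}\cdot s(K)^{1/n}\le\frac8{7n}.
\end{equation}
\end{corollary}

Indeed, the first two bounds follow from the ordering of the eigenvalues. For the third, put $t=\sum_{i\le k}\sqrt{\lambda_i}$ and note that $\sum_{i>k}\lambda_i\le(t/k)(8/7-t)$. Finally, (\ref{geo}) follows from (\ref{det}) and the arithmetic-geometric means inequality. The left-hand side of (\ref{geo}) should be compared with \cite[Theorem 1.1]{K18}, where the lower bound $1/(n+2)$ is obtained for local minimizers of the Mahler volume.

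A convex body is {\it $1$-symmetric} if it is unconditional and invariant under permutations of the coordinates. All eigenvalues of such a body coincide, so Klartag's counter-example has no analogue in this class. He suggested in \cite{K18} that Kuperberg's conjecture might hold there. It does not, and we can compute the correct constant.

\begin{theorem}\label{sym}
Let $\phi_n$ be the supremum of $\phi(K)$ over all $1$-symmetric convex bodies $K\subseteq\RR^n$. Then
$$\lim_{n\to\infty}n\cdot\phi_n=\frac{32}{27}.$$
\end{theorem}

It follows that the constant $8/7=1.142\ldots$ in Theorem \ref{main} cannot be lowered below $\sqrt{32/27}=1.088\ldots$ We have not determined the best constants in Theorem \ref{main}.

The upper bound in (\ref{two}) is a case of an inequality for log-concave measures. For positive-definite matrices $A$ and $B$, let $\cF(A,B)$ be the sum of the square roots of the eigenvalues of $AB$. For random vectors $X$ and $Y$, let $\cT(X,Y)$ be the maximum of $\EE\langle X,Y\rangle$ over all couplings. When $X$ and $Y$ have mean zero, Gelbrich's inequality \cite{Ge} states that $\cT(X,Y)\le\cF(\cov(X),\cov(Y))$, with equality for Gaussians. Log-concavity allows us to reverse it.

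\begin{theorem}\label{coupling}
Let $X$ and $Y$ be random vectors in $\RR^n$ with mean zero and log-concave densities. Then
$$\cT(X,Y)\ge\frac35\cdot\cF(\cov(X),\cov(Y)).$$
If both densities are even, then $3/5$ may be replaced by $7/8$.
\end{theorem}

The analytic input for Theorem \ref{coupling} is an estimate of Kipp and E.~Milman \cite{KM} for the Brenier map from the Gaussian measure. They used it to give a short proof of the slicing theorem, and they credit the choice of a Gaussian source to \cite{O2}. We apply it to two measures at once, in a suitable pair of dual positions. With a polylogarithmic factor in place of a constant, the upper bound in (\ref{two}) can also be deduced from the mean-norm estimates of Bizeul and Klartag \cite{BK}. The proof of the lower bound is elementary. It rests on the formula for the score of a sum that underlies the Blachman--Stam inequality \cite{Bl}.

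Section 2 contains preliminaries. Theorem \ref{coupling} and the first half of Theorem \ref{main} are proven in Section 3, and the second half in Section 4. Sections 5 and 6 are devoted to Theorems \ref{converse} and \ref{sym}. We write $\|\cdot\|_K$ for the gauge of $K$, $h_K$ for its support function, and $B_p^n$ for the unit ball of $\ell_p^n$. For a matrix $A$, the transpose is $A^*$ and the Hilbert--Schmidt norm is $|A|$. The letters $c,C$ denote positive universal constants, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Dual positions and exponential measures}

In this section we collect three simple facts. For an invertible matrix $T$, consider the substitution
\begin{equation}\label{dual}
(X,Y)\mapsto(TX,(T^*)^{-1}Y).
\end{equation}
It preserves $\langle X,Y\rangle$, and it replaces $\cov(X)\cov(Y)$ by a similar matrix. Let $\mu_i$ be the eigenvalues of this product. We may choose $T$ so that both covariance matrices become the diagonal matrix with entries $\sqrt{\mu_i}$. Indeed, first make $\cov(X)$ the identity, next rotate so that $\cov(Y)$ is diagonal, and finally multiply the $i$-th coordinate of $X$ by $\mu_i^{1/4}$.

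Note also that $\cF(A,B)$ is the sum of the singular values of $A^{1/2}B^{1/2}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\cF(A,B)\le\sqrt{\tr A\cdot\tr B}.
\end{equation}

Set $N_n=(n+1)(n+2)$. The next formula is a version of \cite[Section 2]{K18}.

\begin{lemma}\label{expo}
Let $K\subseteq\RR^n$ be a convex body with the origin in its interior, and let $X$ have density proportional to $e^{-\|x\|_K}$. Then
$$\cov(X)=N_n\cov(K)+(n+1)\,b(K)b(K)^*.$$
\end{lemma}

\begin{proof}
Let $U$ be uniform in $K$, and let $R$ be independent of $U$ with density $r^ne^{-r}/n!$ on $(0,\infty)$. The density of $RU$ is $e^{-\|x\|_K}/(n!|K|)$. Now use $\EE R=n+1$ and $\EE R^2=N_n$.
\end{proof}

For a centrally-symmetric convex body $K\subseteq\RR^n$, we call the numbers $\sqrt{N_n\lambda_i(K)}$ its {\it normalized spectrum}.

\begin{lemma}\label{product}
The normalized spectrum of a Cartesian product of centrally-symmetric convex bodies is the union, with multiplicities, of the normalized spectra of the factors.
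\end{lemma}

\begin{proof}
Let $K=K_1\times K_2$, where $K_i\subseteq\RR^{n_i}$ and $n=n_1+n_2$. Then $\cov(K)=\cov(K_1)\oplus\cov(K_2)$. Since $\|(y_1,y_2)\|_{K^\circ}=\|y_1\|_{K_1^\circ}+\|y_2\|_{K_2^\circ}$, Lemma \ref{expo} gives
$$N_n\cov(K^\circ)=N_{n_1}\cov(K_1^\circ)\oplus N_{n_2}\cov(K_2^\circ).\qedhere$$
\end{proof}

\section{The upper bound through Gaussian transport}

In this section we prove Theorem \ref{coupling}. Let $G$ be a standard Gaussian vector in $\RR^n$, with law $\gamma$. Call a random vector $X$ {\it regular} if it has mean zero and density $e^{-V}$, where $V$ is smooth and $\alpha\,{\rm Id}\le\nabla^2V\le\beta\,{\rm Id}$ for some $\alpha,\beta>0$. By Brenier's theorem \cite{Br}, the coupling that attains $\cT(X,G)$ is unique, and it has the form $X=\nabla\varphi(G)$ with $\varphi$ convex. We use the following result, which holds in any linear position of $X$.

\begin{proposition}[Kipp and Milman {\cite[Section 3 and Appendix A.1]{KM}}]\label{km}
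If $X$ is regular, then $J=\nabla^2\varphi$ is smooth and bounded, its entries belong to $H^1(\gamma)$, and
$$3\sum_{k=1}^n\int|\partial_kJ|^2d\gamma\le\int|J|^2d\gamma.$$
\end{proposition}

Denote $M_X=\int J\,d\gamma$. This is a positive-definite matrix, and $M_X=\EE[\nabla\varphi(G)G^*]$ by Gaussian integration by parts. The next lemma is the Hermite expansion argument of \cite[Section 4]{KM}, without the normalization $M_X={\rm Id}$.

\begin{lemma}\label{rem}
Let $X$ be regular, and write $\nabla\varphi(G)=M_XG+R_X$. Then $\EE[R_XG^*]=0$ and
$$\EE|R_X|^2\le\kappa\cdot\tr M_X^2,$$
where $\kappa=1/4$ in general, and $\kappa=1/15$ if the density of $X$ is even.
\end{lemma}

\begin{proof}
The orthogonality follows from the formula for $M_X$. Let $J_k$ be the component of $J$ of degree $k$ in the Hermite expansion, and let $w_k=\int|J_k|^2d\gamma$. Then $w_0=\tr M_X^2$, and Proposition \ref{km} reads
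$$\sum_{k\ge1}(3k-1)w_k\le w_0.$$
The component of $\nabla\varphi$ of degree $k+1$ has derivative $J_k$, so its squared norm is $w_k/(k+1)$. Since $X$ has mean zero,
$$\EE|R_X|^2=\sum_{k\ge1}\frac{w_k}{k+1}.$$
It remains to note that $(3k-1)(k+1)$ is at least $4$ for $k\ge1$ and at least $15$ for $k\ge2$. If the density is even, then $\nabla\varphi$ is odd by uniqueness, and hence $w_1=0$.
\end{proof}

We now match the linear parts of two Brenier maps.

\begin{lemma}\label{position}
Let $X$ and $Y$ be regular. After a substitution of the form (\ref{dual}) we have $M_X=M_Y$.
\end{lemma}

\begin{proof}
For an $n\times n$ matrix $T$, put $m_X(T)=\cT(TX,G)$. The matrices $\EE[XG^*]$, over all couplings of $X$ and $G$, form a compact convex set $\mathcal C$, and
$$m_X(T)=\max_{Q\in\mathcal C}\tr(TQ).$$
This function is continuous and positively homogeneous. It is positive for $T\ne0$: some coordinate of $TX$ is then non-constant, and we may couple it monotonically with the same coordinate of $G$, keeping the other coordinates of $G$ independent of $X$. Hence $m_X(T)\ge\delta|T|$ for some $\delta>0$, and likewise for $m_Y$. Consequently
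$$T\mapsto m_X(T)+m_Y((T^*)^{-1})$$
attains its minimum on the invertible matrices. The substitution (\ref{dual}) preserves regularity, so we may assume that the minimum is attained at the identity.

By uniqueness of the optimal coupling, $M_X$ is the only maximizer of the trace on $\mathcal C$. A support function is differentiable wherever its maximizer is unique. Thus for any symmetric matrix $B$,
$$0=\frac{d}{dt}\Big|_{t=0}\big[m_X(e^{tB})+m_Y(e^{-tB})\big]=\tr[B(M_X-M_Y)].$$
Since $M_X-M_Y$ is symmetric, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coupling}]
Suppose first that $X$ and $Y$ are regular. Both sides of the inequality are invariant under (\ref{dual}), and so is evenness. By Lemma \ref{position} we may assume that $M_X=M_Y=M$. Couple the two vectors through the same Gaussian,
$$X=MG+R_X,\qquad Y=MG+R_Y.$$
By Lemma \ref{rem} and the Cauchy--Schwarz inequality,
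$$\cT(X,Y)\ge\tr M^2+\EE\langle R_X,R_Y\rangle\ge(1-\kappa)\tr M^2.$$
On the other hand, (\ref{cs}) and Lemma \ref{rem} give
$$\cF(\cov(X),\cov(Y))\le\sqrt{\EE|X|^2\cdot\EE|Y|^2}\le(1+\kappa)\tr M^2.$$
The ratio $(1-\kappa)/(1+\kappa)$ is $3/5$ for $\kappa=1/4$ and $7/8$ for $\kappa=1/15$.

For a general log-concave density $f$, consider the probability density proportional to $e^{-\delta|x|^2/2}(f*\gamma_\delta)(x)$, where $\gamma_\delta$ is the centered Gaussian density with covariance $\delta\,{\rm Id}$. After centering it is regular, and it is even if $f$ is. As $\delta\to0$ these densities converge to $f$ almost everywhere, under a common bound that decays exponentially (see \cite[Appendix A.2]{KM}). Hence they converge in the Wasserstein metric $W_2$. The covariance matrix and
$$\cT(X,Y)=\tfrac12\big(\EE|X|^2+\EE|Y|^2-W_2^2(X,Y)\big)$$
are continuous in this metric, so the inequality passes to the limit.
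\end{proof}

\begin{proof}[Proof of the first inequality in Theorem \ref{main}]
Let $X$ and $Y$ be uniform in $K$ and in $K^\circ$. Since $\EE X=0$, every coupling satisfies
$$\EE\langle X,Y-\EE Y\rangle=\EE\langle X,Y\rangle\le1.$$
Apply Theorem \ref{coupling} to $X$ and $Y-\EE Y$.
\end{proof}

\section{The lower bound through score functions}

In the previous section we coupled points of $K$ with points of $K^\circ$. In this section we couple normals instead. The normals to a polytope are far from Gaussian, so we first average them by adding noise, and we use the same noise for both bodies. No log-concavity is needed here.

\begin{proposition}\label{score}
Let $P,Q\subseteq\RR^n$ be compact convex sets with $\langle p,q\rangle\le1$ for all $p\in P$ and $q\in Q$. Let $X$ and $Y$ have finite second moments and densities $e^{-V}$ and $e^{-W}$, where $V$ and $W$ are Lipschitz, with $\nabla V\in P$ and $\nabla W\in Q$ almost everywhere. Then the eigenvalues $\mu_i$ of $\cov(X)\cov(Y)$ satisfy
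$$\sum_{i=1}^n\mu_i^{-1/2}\le4.$$
\end{proposition}

\begin{proof}
The hypotheses are preserved by translations of $X$ and $Y$. They are also preserved by (\ref{dual}), with $P$ and $Q$ replaced by $(T^*)^{-1}P$ and $TQ$. We may thus assume that both vectors have mean zero and covariance $\Lambda={\rm diag}(\sqrt{\mu_i})$. Let $\Gamma$ be a centered Gaussian vector with covariance $\Lambda$, take $X,Y,\Gamma$ independent, and set
$$Z=X+\Gamma,\qquad Z'=Y+\Gamma.$$
The density $\rho$ of $Z$ is a convolution, and we may differentiate either factor. This gives
$$S:=-\nabla\log\rho(Z)=\EE[\nabla V(X)\,|\,Z]=\Lambda^{-1}\EE[\Gamma\,|\,Z].$$
The first expression shows that $S\in P$. The vector $S'$, defined in the same way from $Z'$, lies in $Q$. Therefore
\begin{equation}\label{ss}
\EE\langle S,S'\rangle\le1.
\end{equation}

To compute the left-hand side, write
$$\EE[\Gamma\,|\,Z]=Z/2+\eta,\qquad\EE[\Gamma\,|\,Z']=Z'/2+\eta'.$$
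We have $\EE[\eta Z^*]=\EE[\Gamma Z^*]-\EE[ZZ^*]/2=0$. Introduce the scalar product $(u,v)=\EE\langle\Lambda^{-1}u,\Lambda^{-1}v\rangle$ on random vectors. Then $(Z,Z')=\tr\Lambda^{-1}$. Since $\eta$ is a function of $Z$, and $Y$ is centered and independent of $Z$,
$$(\eta,Z')=(\eta,\Gamma)=(\eta,Z/2+\eta)=(\eta,\eta).$$
Similarly $(\eta',Z)=(\eta',\eta')$. Consequently,
$$\EE\langle S,S'\rangle=(Z/2+\eta,\,Z'/2+\eta')=\frac14\tr\Lambda^{-1}+\frac12(\eta+\eta',\eta+\eta').$$
The last term is non-negative, so (\ref{ss}) yields $\tr\Lambda^{-1}\le4$.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem \ref{main}]
The gradient of $\|\cdot\|_K$ lies in $K^\circ$, and that of $\|\cdot\|_{K^\circ}$ lies in $K$. Apply Proposition \ref{score} to the densities proportional to $e^{-\|x\|_K}$ and $e^{-\|y\|_{K^\circ}}$. Put $b=b(K^\circ)$, and let $\tilde\lambda_1\ge\ldots\ge\tilde\lambda_n$ be the eigenvalues of
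$$\cov(K)\Big(\cov(K^\circ)+\frac{bb^*}{n+2}\Big).$$
By Lemma \ref{expo} we obtain $\sum\tilde\lambda_i^{-1/2}\le4N_n$. If $K=-K$ then $b=0$, and we are done.

In general, assume as we may that $\cov(K)={\rm Id}$. Eigenvalues interlace under a perturbation of rank one, so $\lambda_i\ge\tilde\lambda_{i+1}$ for $i<n$. Hence
$$\sum_{i=1}^n\lambda_i^{-1/2}\le4N_n+\lambda_n^{-1/2}.$$
Put $r=\sqrt{n(n+2)}$. By \cite[Theorem 4.1]{KLS}, a centered convex body with identity covariance is contained in $rB_2^n$. Thus $K^\circ\supseteq r^{-1}B_2^n$. The same theorem, applied to an affine image of $K^\circ$, shows that the width of $K^\circ$ in a unit direction $\theta$ is at most $2r\langle\cov(K^\circ)\theta,\theta\rangle^{1/2}$. Therefore $2/r\le2r\sqrt{\lambda_n}$, and $\lambda_n^{-1/2}\le n(n+2)\le N_n$.
\end{proof}

\begin{remark}{\rm
By (\ref{det}), the second inequality of Theorem \ref{main} gives $s(K)^{1/n}\ge c/(nL_KL_{K^\circ})$. The argument of this section is thus a short derivation of the Bourgain--Milman inequality from the slicing theorem. By Lemma \ref{product} and polarity, every Hanner polytope has $\lambda_i=2/(3N_n)$ for all $i$. We do not know whether Hanner polytopes maximize $\sum\lambda_i^{-1/2}$ among centrally-symmetric bodies.
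}\end{remark}

\section{Examples}

In this section we prove Theorem \ref{converse}. We need one family of bodies with a single large eigenvalue and one with a single small eigenvalue. The first is a variant of the construction in \cite[Section 5]{K18}.

Fix $m\ge1$, put $r=\sqrt{3m/8}$, and let $A=B_\infty^m\cap rB_2^m$. The mean of $|x|^2$ is $m/3$ on $B_\infty^m$, and it is $2m/N_m\le2/m$ on $B_1^m$. Since $A^\circ\supseteq r^{-1}B_2^m$, Markov's inequality gives
\begin{equation}\label{half}
|A|\ge\frac19|B_\infty^m|\qquad\text{and}\qquad\Big|B_1^m\cap\frac9{10}A^\circ\Big|\ge\frac2{27}|B_1^m|.
\end{equation}
Define two unconditional convex bodies in $\RR^m\times\RR$ by
\begin{align*}
K_m^+&=\conv\big(B_\infty^m\times\{0\},\ A\times[-1,1]\big),\\
K_m^-&=\conv\big(A\times\{0\},\ \tfrac9{10}B_\infty^m\times[-1,1]\big).
\end{align*}

\begin{lemma}\label{blocks}
The normalized spectrum of $K_m^\pm$ consists of $m$ numbers that are $\asymp1$ and one number that is $\asymp m^{\pm1}$.
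\end{lemma}

\begin{proof}
Each of the two bodies, as well as its polar, is invariant under permutations of the first $m$ coordinates. The covariance matrices are therefore diagonal, and the first $m$ coordinates contribute a single eigenvalue $\lambda$ of multiplicity $m$. By Theorem \ref{main} we have $m\sqrt\lambda\le8/7$ and $m/\sqrt\lambda\le4N_{m+1}$. Thus $\sqrt\lambda\asymp1/m$.

The remaining eigenvalue $\lambda'$ is the product of the variances of the last coordinate in the body and in its polar. By Theorem \ref{main} again, $c/m^4\le\lambda'\le C$. It suffices to show that $\lambda'\ge c$ for $K_m^+$ and that $\lambda'\le C/m^4$ for $K_m^-$.

We have $(K_m^+)^\circ=\{(y,s)\,;\,\|y\|_1\le1,\ h_A(y)+|s|\le1\}$. Hence
\begin{gather*}
A\times[-1,1]\subseteq K_m^+\subseteq B_\infty^m\times[-1,1],\\
\big(B_1^m\cap\tfrac9{10}A^\circ\big)\times[-\tfrac1{10},\tfrac1{10}]\subseteq(K_m^+)^\circ\subseteq B_1^m\times[-1,1].
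\end{gather*}
By (\ref{half}), both variances are at least $c$.

Next, the section of $K_m^-$ at height $t$ is contained in $(1-|t|/10)B_\infty^m$, and its section at height zero contains $A$. The polar body is
$$(K_m^-)^\circ=\{(y,s)\,;\,y\in A^\circ,\ \tfrac9{10}\|y\|_1+|s|\le1\}.$$
Its section at height $s$ is contained in $\frac{10}9(1-|s|)B_1^m$, and its section at height zero is $\frac{10}9(B_1^m\cap\frac9{10}A^\circ)$. By (\ref{half}), in both bodies the density $\alpha$ of the last coordinate satisfies
$$\alpha(t)\le14\,\alpha(0)\,e^{-m|t|/10}\qquad(t\in\RR).$$
Integrating, we get $\alpha(0)\ge m/280$. An even log-concave probability density on the line has variance at most $C/\alpha(0)^2$ (see \cite{He}). Both variances are thus at most $C/m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $b_i=\max\{a_i,a_i^{-1}\}$ and $m_i=\lfloor b_i/(4M)\rfloor$, and let $I=\{i\,;\,m_i\ge1\}$. Since $\sum b_i\le2Mn$,
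$$\sum_{i\in I}(m_i+1)\le2\sum_{i\in I}m_i\le n.$$
For each $i\in I$ take the body $K_{m_i}^+$ if $a_i>1$, and the body $K_{m_i}^-$ otherwise. Let $K\subseteq\RR^n$ be the Cartesian product of these bodies and of as many copies of $[-1,1]$ as are needed to reach dimension $n$.

By Lemmas \ref{product} and \ref{blocks}, the normalized spectrum of $K$ contains one number $\asymp m_i^{\pm1}$ for each $i\in I$, and $n-\#I$ further numbers that are $\asymp1$. For $i\in I$ we have $b_i/(8M)\le m_i\le b_i$. For $i\notin I$ we have $1/(4M)<a_i<4M$. The normalized spectrum can therefore be matched with $a_1,\ldots,a_n$ so that all ratios lie between $1/(CM)$ and $CM$. This remains true when both lists are put in decreasing order. Since $\sqrt{N_n}\asymp n$, the theorem follows.
\end{proof}

\section{Bodies with the symmetries of the cube}

In this section we prove Theorem \ref{sym}. The constant comes from a one-dimensional inequality, in which the extremal pair consists of the uniform distribution and the two-sided exponential distribution. For positive functions $f,g\in L^2(0,1)$ denote
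$$\varrho(f,g)=\frac{\int fg}{\|f\|_2\|g\|_2}.$$

\begin{lemma}\label{oned}
Let $\xi$ and $\zeta$ be real random variables with even log-concave densities. Let $f$ and $g$ be the quantile functions of $|\xi|$ and $|\zeta|$. Then $\varrho(f,g)\ge\sqrt{27/32}$.
\end{lemma}

\begin{proof}
Put $u(t)=t$ and $v(t)=-\log(1-t)$. We have $\int uv=3/4$, $\int u^2=1/3$ and $\int v^2=2$, so $\varrho(u,v)=\sqrt{27/32}$. Write $p\prec q$ if $q/p$ is non-decreasing on $(0,1)$.

The density of $|\xi|$ is non-increasing, so $f$ is convex with $f(0+)=0$. Thus $u\prec f$. The function $x\mapsto-\log\mathbb P(|\xi|>x)$ is convex, vanishes at zero, and equals $v(t)$ at $x=f(t)$. Thus $f\prec v$. Similarly $u\prec g\prec v$.

We first reduce matters to an ordered pair. The functions $a=\log(f/u)$ and $b=\log(g/u)$ are locally Lipschitz, and their derivatives lie between $0$ and $(\log(v/u))'$ almost everywhere. Define
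$$p(t)=t\exp\int_{1/2}^t\min\{a',b'\},\qquad q(t)=t\exp\int_{1/2}^t\max\{a',b'\}.$$
Then $u\prec p\prec q\prec v$, and in particular $p,q\in L^2(0,1)$. The product $pq$ is a constant multiple of $fg$. Let $\nu$ be the probability measure with density proportional to $fg$. With $\ell=\log(f/g)$,
$$\varrho(f,g)^{-2}=\int e^\ell d\nu\int e^{-\ell}d\nu=\iint\cosh(\ell(s)-\ell(t))\,d\nu(s)\,d\nu(t).$$
The same formula, with the same $\nu$, holds for the pair $q,p$ and the function $\tilde\ell=\log(q/p)$. Since $\tilde\ell'=|\ell'|$, we have $|\ell(s)-\ell(t)|\le|\tilde\ell(s)-\tilde\ell(t)|$. Hence $\varrho(f,g)\ge\varrho(p,q)$.

Now suppose that $f_1\prec f_2\prec f_3$. The ratios $f_1/f_2$ and $f_3/f_2$ are monotone in opposite directions. Chebyshev's integral inequality with the weight $f_2^2$ gives
$$\varrho(f_1,f_3)\le\varrho(f_1,f_2)\,\varrho(f_2,f_3)\le\min\{\varrho(f_1,f_2),\varrho(f_2,f_3)\}.$$
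Applying this to $u\prec q\prec v$ and to $u\prec p\prec q$, we get $\varrho(u,v)\le\varrho(u,q)\le\varrho(p,q)$.
\end{proof}

For $x\in\RR^n$, let $x_{(1)}\le\ldots\le x_{(n)}$ be the absolute values of its coordinates in increasing order. For a $1$-symmetric body $K$, write $\sigma^2$ and $\tau^2$ for the variances of a coordinate in $K$ and in $K^\circ$. Then
\begin{equation}\label{nphi}
n\cdot\phi(K)=(n\sigma\tau)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sym}]
We begin with the upper bound. Take $1$-symmetric bodies $K_n\subseteq\RR^n$ along a sequence of dimensions for which $n\phi(K_n)$ tends to $\limsup n\phi_n$. Let $X$ and $Y$ be uniform in $K_n$ and $K_n^\circ$. The variables $X_1/\sigma$ and $Y_1/\tau$ are even and log-concave with variance one, so they have uniformly exponential tails. Passing to a subsequence, we may assume that they converge in distribution to even log-concave variables $\xi$ and $\zeta$ of variance one.

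By \cite{K09}, the uniform measure on an unconditional convex body with identity covariance satisfies the Poincar\'e inequality with constant $C\log^2(n+1)$. Hence for any $1$-Lipschitz function $w$,
$${\rm Var}\Big(\frac1n\sum_{i=1}^nw(|X_i|/\sigma)\Big)\le\frac{C\log^2(n+1)}n.$$
The empirical distribution of the numbers $|X_i|/\sigma$ therefore converges weakly, in probability, to the law of $|\xi|$. The same argument applies to $Y$. We may thus select points $x\in K_n$ and $y\in K_n^\circ$ for which the empirical distributions of $|x_i|/\sigma$ and $|y_i|/\tau$ converge to the laws of $|\xi|$ and $|\zeta|$. Their quantile functions $f_n$ and $g_n$ then converge almost everywhere to the quantile functions $f$ and $g$ of $|\xi|$ and $|\zeta|$.

By $1$-symmetry the rearranged vectors still belong to $K_n$ and $K_n^\circ$. Therefore
$$n\sigma\tau\int_0^1f_ng_n=\sum_{i=1}^nx_{(i)}y_{(i)}\le1.$$
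Fatou's lemma and Lemma \ref{oned} give $\liminf\int f_ng_n\ge\int fg\ge\sqrt{27/32}$. By (\ref{nphi}), we conclude that $\limsup n\phi_n\le32/27$.

\smallskip
For the lower bound, let $K$ be the convex hull of all signed permutations of the two vectors
$$\Big(\frac1n,\frac2n,\ldots,\frac nn\Big)\qquad\text{and}\qquad\Big(\frac34,\ldots,\frac34\Big).$$
Then $\frac34B_\infty^n\subseteq K\subseteq B_\infty^n$ and $K^\circ\subseteq\frac43B_1^n$, and
$$h_K(y)=\max\Big\{\sum_{i=1}^n\frac in\,y_{(i)},\ \frac34\|y\|_1\Big\}.$$
We claim that $K$ and $K^\circ$ fill the bodies containing them, up to a subexponential factor:
\begin{equation}\label{fill}
\liminf_{n\to\infty}|K|^{1/n}\ge2,\qquad\liminf_{n\to\infty}\frac{3n}4|K^\circ|^{1/n}\ge2e.
\end{equation}

Fix $\eps>0$ and let $n$ be large. If $U$ is uniform in $B_\infty^n$, then with probability at least $1/2$ we have $U_{(i)}\le i/n+\eps$ for all $i$, by the Glivenko--Cantelli theorem. In this event $U\in K+\eps B_\infty^n\subseteq(1+4\eps/3)K$. This proves the first half of (\ref{fill}).

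Next, let $E$ have density $2^{-n}e^{-\|y\|_1}$. By the law of large numbers, $\|E\|_1/n\to1$ in probability. Since $\EE\max\{|E_1|,|E_2|\}=3/2$, the law of large numbers for $U$-statistics gives
$$\frac1{n^2}\sum_{i=1}^ni\,E_{(i)}=\frac1{n^2}\sum_{i\le j}\max\{|E_i|,|E_j|\}\longrightarrow\frac34$$
in probability. Thus with probability at least $1/2$ we have both $h_K(E)\le\frac34(1+\eps)n$ and $\|E\|_1\ge(1-\eps)n$. On this event the density of $E$ is at most $2^{-n}e^{-(1-\eps)n}$. Hence
$$\Big(\frac34(1+\eps)n\Big)^n|K^\circ|\ge2^{n-1}e^{(1-\eps)n},$$
which proves the second half of (\ref{fill}).

Let $X$ and $Y$ be uniform in $K$ and $K^\circ$, and put $\eta=3nY_1/4$. By (\ref{fill}) and the subadditivity of the differential entropy $h$,
$$h(X_1)\ge\log2-o(1),\qquad h(\eta)\ge\log(2e)-o(1).$$
Moreover, $|X_1|\le1$ and $\EE|\eta|\le1$. The relative entropy of $X_1$ with respect to the uniform law on $[-1,1]$ is $\log2-h(X_1)$. That of $\eta$ with respect to the density $e^{-|t|}/2$ is $\log2+\EE|\eta|-h(\eta)$. Both tend to zero, so by Pinsker's inequality $X_1$ and $\eta$ converge to these two laws in total variation. Consequently $\sigma^2\to1/3$ and $\liminf\EE\eta^2\ge2$. By (\ref{nphi}),
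$$\liminf_{n\to\infty}n\cdot\phi(K)\ge\frac13\cdot\frac{16}9\cdot2=\frac{32}{27}.\qedhere$$
\end{proof}

\end{document}
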